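\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,bbm,amssymb,mathtools,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\opm}{M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathbbm k}
\newcommand{\ti}{{\rm t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fl}{\mathscr{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gX}{\Omega}
\newcommand{\ulx}{\boldsymbol{x}}
\newcommand{\px}{\kk\langle\ulx\rangle}
\newcommand*{\mat}[1]{\opm_{#1}(\kk)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
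\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\numberwithin{equation}{section}

\title[Free loci via a dimension count]{Free loci and factorization of
noncommutative polynomials via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helton, Klep and Vol\v{c}i\v{c} proved that a noncommutative polynomial $f$ is
irreducible exactly when $\det f(X)$ is an irreducible polynomial in the entries
of $n\times n$ matrices $X_1,\dots,X_g$ for all large $n$. This article gives a
short proof of their theorem by counting dimensions in the variety of solutions
of $f(X)v=0$. The same count yields their Nullstellensatz for free loci and their
irreducibility theorem for linear pencils. The proof needs no invariant theory,
no linearization and no structure theory of free ideal rings. It covers matrix
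polynomials, works in every characteristic, and gives an explicit threshold for
$n$, which for pencils is polynomial in the size and the number of variables.
\end{abstract}

\maketitle

\section{Introduction}

By Hilbert's Nullstellensatz, the irreducible factors of a commutative polynomial
can be read off from the components of its zero set. Helton, Klep and
Vol\v{c}i\v{c} \cite{HKV} discovered the counterpart of this fact in a free
algebra. There the role of the zero set is played by the \emph{free locus}, which
consists of the matrix tuples, of all sizes, at which a polynomial takes a
singular value. See \cite{Vol} for the place of this result among noncommutative
Nullstellens\"atze, and \cite{Ram} for a recent application.

The proof in \cite{HKV} has several layers. Linearization and Cohn's
factorization theory \cite{Coh} reduce the problem to linear pencils. Pencils are
then treated by an induction that doubles the matrix size at each step. It relies
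on Procesi's theorems on matrix invariants and trace identities \cite{Pro}, and
on a rank stabilization result of Derksen and Makam \cite{DM}. The
Nullstellensatz requires in addition the classification of pencils by their free
loci \cite{KV}. Kriel \cite{Kri} found another proof of irreducibility for
hermitian pencils. The sequel \cite{HKV2} removed the assumption of \cite{HKV}
that the polynomial is invertible at a scalar point. It does so by a reduction to
\cite{HKV} and further invariant theory.

The aim of this paper is to replace these layers by one dimension count, applied
directly to the given polynomial. The only outside inputs are linear algebra and
the textbook facts listed in Subsection \ref{ss:dim}.

\subsection*{Main results}

Throughout, $\kk$ is an algebraically closed field of any characteristic, and
$\px$ is the free algebra on $\ulx=(x_1,\dots,x_g)$. Matrices over $\px$ are
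evaluated entrywise at $X\in\mat{n}^g$. For $f\in\opm_d(\px)$ put
$$\fl_n(f)=\{X\in\mat{n}^g\colon \det f(X)=0\},\qquad
\fl(f)=\bigcup_{n\in\N}\fl_n(f).$$
We call $f$ an \emph{atom} if it is not invertible in $\opm_d(\px)$ and is not a
product of two non-invertible elements of $\opm_d(\px)$. For $d=1$ the atoms are
the irreducible polynomials. Let $\gX^{(n)}$ be a $g$-tuple of $n\times n$
matrices whose entries are independent commuting variables, and for
$d,\delta\ge1$ let
$$n_0(d,\delta)=\tfrac14N^2+2,\qquad\text{where}\quad N=d(1+g+\cdots+g^\delta).$$

\begin{thmA}\label{ta:irr}
Let $f\in\opm_d(\px)$ have degree at most $\delta$. Then $f$ is an atom if and
only if $\det f(\gX^{(n)})$ is an irreducible polynomial for all large $n$. In
that case it is irreducible for every $n\ge n_0(d,\delta)$.
\end{thmA}

This is proved in Subsection \ref{ss:irr}. It contains
\cite[Theorems A and 4.3(1)]{HKV} and their extension \cite[Theorem 2.9]{HKV2}.
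Geometrically, the condition says that the hypersurface $\det f(X)=0$ is
irreducible and reduced. The phrase ``irreducible hypersurface'' in
\cite[Theorem A]{HKV} has to be read in this sense, since $1+x_1$ and $(1+x_1)^2$
have the same free locus.

Here is the idea for $d=1$. Given a tuple $X$ and a vector $v\ne0$, consider the
relations $p(X)v=0$ of degree at most $\delta$. The pairs $(X,v)$ whose relations
need $r$ generators form a set of dimension at most $gn^2+n(1-r)+N^2/4$. So if
$n$ is large and $X$ avoids a set of codimension two, all these relations are
left multiples of a single one, say $h$. If $f$ is irreducible and $f(X)v=0$,
then $h$ is a scalar multiple of $f$. Finally, the pairs whose relations are
exactly the left multiples of $f$ form a single affine space up to a change of
basis, and hence an irreducible set.

Square matrices $f_1,f_2$ over $\px$ are \emph{stably associated} if
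$f_1\oplus I=P(f_2\oplus I)Q$ for identity matrices of suitable sizes and some
$P,Q$ invertible over $\px$. An \emph{atomic factor} of $f\in\opm_d(\px)$ is an
atom $b$ such that $f=abc$ in $\opm_d(\px)$. Applying the same count to
$f_1\oplus f_2$ gives the Nullstellensatz.

\begin{thmA}\label{ta:null}
Let $f_1,f_2$ be square matrices over $\px$, each of which has an invertible
value at some matrix tuple.
\begin{enumerate}
\item If $f_1,f_2$ are atoms and $\fl(f_1)\subseteq\fl(f_2)$, then they are
stably associated.
\item In general, $\fl(f_1)\subseteq\fl(f_2)$ holds exactly when every atomic
factor of $f_1$ is stably associated to an atomic factor of $f_2$.
\end{enumerate}
\end{thmA}

The proof is in Section \ref{s:null}. Theorem \ref{ta:null} contains
\cite[Theorems B and 4.3(2),(3)]{HKV}.

Lastly, a pencil $L=I-\sum_jA_jx_j$ with $A_j\in\mat{d}$ is \emph{irreducible} if
$L\neq I$ and the $A_j$ have no common invariant subspace other than $0$ and
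$\kk^d$. The key intermediate result \cite[Theorem C]{HKV} becomes a by-product;
see Subsection \ref{ss:pencil}.

\begin{thmA}\label{ta:pencil}
For an irreducible pencil $L$ of size $d$, the polynomial $\det L(\gX^{(n)})$ is
irreducible whenever $n\ge\frac14(g+1)^2d^2+2$.
\end{thmA}

For comparison, the threshold in \cite[Remark 3.5]{HKV} is exponential in $d$,
and both \cite{HKV} and \cite{HKV2} assume characteristic $0$.

\subsection*{Sources of the method}

The individual tools have precedents. Lemma \ref{l:gen} is a truncated form of
Cohn's weak algorithm \cite{Coh}, run with an elimination order familiar from
Gr\"obner bases, and \eqref{e:r} mirrors the Schreier--Lewin formula \cite{Lew}.
Lemma \ref{l:fib} is the construction in Bergman's Nullstellensatz
\cite[Theorem 6.3]{HM}. Studying a determinantal variety through its kernel
vectors is classical. The closest relatives of Lemma \ref{l:bad} are
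Crawley-Boevey's count of homomorphisms from a fixed to a general quiver
representation \cite{CB}, and the work of Ernst-West, Puder and Seidel
\cite{EPS}. The latter count fixed vectors of words in random matrices over a
finite field by sorting them according to one-sided ideals of relations, each
ideal contributing according to its rank. The block computation in Proposition
\ref{p:sa} is an explicit substitute for Schur's lemma in Cohn's category of
torsion modules. No result of these works is assumed below.

\section{Preliminaries}\label{s:prelim}

In this section we attach a space of relations to a matrix tuple and a vector. We
show how to generate this space, and how to construct tuples with prescribed
relations.

\subsection{Standard facts}\label{ss:dim}

The following can be found in \cite{Har,Sha}. Varieties are locally closed
subsets of affine spaces and need not be irreducible.

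\begin{enumerate}
\item Let $S\to T$ be a morphism of varieties. If all fibers have dimension at
most $m$, then $\dim S\le\dim T+m$. If all fibers are nonempty of dimension at
least $m$, then $\dim S\ge\dim T+m$. The closure of the image has dimension at
most $\dim S$, and it is irreducible if $S$ is.
\item The $n\times N$ matrices of rank $s\le\min\{n,N\}$ form a variety of
dimension $s(n+N-s)$.
\item The zero set of a nonconstant polynomial has pure codimension one. If it is
irreducible, the polynomial is a power of an irreducible one.
\item For a polynomial map $\Phi$, the local dimension of $\Phi^{-1}(0)$ at a
point is at most the dimension of the kernel of the differential ${\rm d}\Phi$ at
that point.
\end{enumerate}

We also record a property of atoms:
\begin{equation}\label{e:full}
\text{if $f\in\opm_d(\px)$ is an atom and $f=ah$, then $h$ has at least $d$ rows.}
\end{equation}
Otherwise, padding $a$ with zero columns and $h$ with zero rows would write $f$
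as a product of two non-invertible square matrices.

\subsection{Relations of a pair}

Fix $d,\delta\ge1$. Let $F=\px^{1\times d}$ be the left $\px$-module of rows,
with standard basis $\ve_1,\dots,\ve_d$. Let $V$ and $V'$ be the spaces of rows
of degree at most $\delta$ and $\delta-1$, respectively. For a subspace
$U\subseteq F$ write $\ulx U=x_1U\oplus\cdots\oplus x_gU$; the sum is direct
because words with different first letters are distinct. Thus
$$V=\kk^{1\times d}\oplus\ulx V',\qquad N=\dim V=d+g\dim V'.$$

A {\bf pair} of size $n$ is a point $(X,v)\in\mat{n}^g\times\kk^{dn}$, where $v$
is a column with blocks $v_1,\dots,v_d\in\kk^n$. It defines a linear map
$$e_{X,v}\colon V\to\kk^n,\qquad p\mapsto p(X)v.$$
Its kernel $K=K(X,v)$ is the space of {\bf relations} of the pair. Put
$K'=K\cap V'$. Then $\ulx K'\subseteq K$, and we set
$$r=r(X,v)=\dim (K/\ulx K').$$
If $s=\dim e_{X,v}(V)$ and $t=\dim e_{X,v}(V')$, then
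$r=(N-s)-g(\dim V'-t)$, that is,
\begin{equation}\label{e:r}
s-gt=d-r.
\end{equation}

The first lemma says that $r$ relations generate all the others. Its last
sentence is needed only in Section \ref{s:null}.

\begin{lem}\label{l:gen}
For every pair there is an $r\times d$ matrix $h$ with rows in $K$ such that each
$p\in K$ is a left $\px$-linear combination of the rows of $h$. If $p$ is
supported in the first $i$ coordinates, then only rows supported there are
needed.
\end{lem}

\begin{proof}
For a nonzero row $p$ let $\hgt p=(i,m)$, where $i$ is the position of its last
nonzero entry and $m$ is the degree of that entry. Heights are well-ordered
lexicographically. Choose the rows $q_1,\dots,q_r$ of $h$ successively, taking
for $q_k$ an element of least height in
$K\setminus(\ulx K'+\spa\{q_1,\dots,q_{k-1}\})$. They give a basis of
$K/\ulx K'$, so every nonzero $p\in K$ can be written as
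$$p=\sum_kc_kq_k+\sum_jx_jp_j,\qquad c_k\in\kk,\ p_j\in K'.$$
If $c_k\ne0$, then $p$ was a candidate when $q_k$ was chosen, so
$\hgt q_k\le\hgt p$. Hence $\sum_jx_jp_j$ is zero or has height at most $\hgt p$.
Its summands cannot cancel, so every nonzero $p_j$ has height less than $\hgt p$.
By induction, $p$ is a left combination of the $q_k$ with $\hgt q_k\le\hgt p$.
\end{proof}

\subsection{Pairs with prescribed relations}

\begin{lem}\label{l:fib}
Let $e\colon V\to\kk^n$ be a linear map whose kernel $K$ satisfies
$\ulx(K\cap V')\subseteq K$, and let $t=\dim e(V')$. Then the pairs with
$e_{X,v}=e$ form a nonempty affine space of dimension $gn(n-t)$.
\end{lem}

\begin{proof}
By induction on the degree, $e_{X,v}=e$ is equivalent to
$$v_i=e(\ve_i),\qquad X_je(p)=e(x_jp)\qquad\text{for all $i$, $j$ and }p\in V'.$$
The hypothesis on $K$ says that $e(p)\mapsto e(x_jp)$ is a well-defined linear
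map on $e(V')$. So $v$ is determined, and $X_j$ is an arbitrary linear extension
of this map to $\kk^n$.
\end{proof}

For $f\in\opm_d(\px)$ of degree at most $\delta$ let
$$K_f=Ff\cap V,\qquad \cG_n(f)=\{(X,v)\text{ of size }n\colon K(X,v)=K_f\}.$$
The rows of $f$ lie in $K_f$, so $f(X)v=0$ if and only if $K_f\subseteq K(X,v)$.
Thus the variety $\cG_n(f)$ consists of the solutions of $f(X)v=0$ that satisfy
no additional relations. Note that $r$ is constant on $\cG_n(f)$.

\begin{cor}\label{c:good}
Let $n\ge N$. Then $\cG_n(f)$ is nonempty and irreducible. If $f$ is not
invertible, then $X\in\fl_n(f)$ for all $(X,v)\in\cG_n(f)$; in particular,
$\fl_n(f)\neq\emptyset$.
\end{cor}

\begin{proof}
Since $n\ge N$, there is a linear map $e\colon V\to\kk^n$ with kernel $K_f$.
Lemma \ref{l:fib} applies to it because $Ff$ is a left submodule. The maps with
kernel $K_f$ are the $\sigma e$ with $\sigma\in\GL_n(\kk)$, and the substitution
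$X_j\mapsto\sigma X_j\sigma^{-1}$, $v_i\mapsto\sigma v_i$ turns $e_{X,v}$ into
$\sigma e_{X,v}$. So $\cG_n(f)$ is the image under a morphism of the product of
$\GL_n(\kk)$ and an affine space.

If $(X,v)\in\cG_n(f)$ and $X\notin\fl_n(f)$, then $v=0$. Hence $K_f=V$ contains
all $\ve_i$, so $af=I$ for some $a\in\opm_d(\px)$. Then $f(0)$ is invertible, so
$f$ has a two-sided inverse over formal power series. This inverse equals $a$,
and $f$ is invertible over $\px$.
\end{proof}

\section{Determinant of an atom}\label{s:det}

In this section we prove Theorems \ref{ta:irr} and \ref{ta:pencil}. We keep the
notation of Section \ref{s:prelim}, and note that $n_0(d,\delta)>N$.

\subsection{Two dimension estimates}

\begin{lem}\label{l:bad}
For $n\ge n_0(d,\delta)$ there is a closed set $\cB_n\subset\mat{n}^g$ of
dimension at most $gn^2-2$ such that $r(X,v)\le d$ for all pairs with
$X\notin\cB_n$.
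\end{lem}

\begin{proof}
Consider the variety of pairs with given values of $s$ and $t$. The morphism
$(X,v)\mapsto e_{X,v}$ sends it into the variety of $n\times N$ matrices of rank
$s$. The nonempty fibers have dimension $gn(n-t)$ by Lemma \ref{l:fib}. By
\eqref{e:r}, its dimension is therefore at most
$$s(n+N-s)+gn(n-t)=gn^2+n(d-r)+s(N-s).$$
If $r>d$, this is at most $gn^2-n+N^2/4\le gn^2-2$. Let $\cB_n$ be the closure of
the projection to $\mat{n}^g$ of the union of these finitely many varieties with
$r>d$.
\end{proof}

The next lemma is an infinitesimal version of the same count.

\begin{lem}\label{l:diff}
Let $f\in\opm_d(\px)$ have degree at most $\delta$, and suppose $r=d$ on
$\cG_n(f)$. Then the map $\Phi(X,v)=f(X)v\in\kk^{dn}$ has surjective differential
at every point of $\cG_n(f)$, and $\dim\cG_n(f)\le gn^2$.
\end{lem}

\begin{proof}
Fix $(X,v)\in\cG_n(f)$ and write $e=e_{X,v}$. For $(H,u)\in\ker{\rm d}\Phi$
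define $\dot e\colon V\to\kk^n$ by
$$p(X+\tau H)(v+\tau u)=e(p)+\tau\dot e(p),\qquad\text{where }\tau^2=0.$$
Since $f(X+\tau H)(v+\tau u)=0$, the map $\dot e$ vanishes on $K_f$. So
$(H,u)\mapsto\dot e$ is a linear map from $\ker{\rm d}\Phi$ to the space
$\Hom(V/K_f,\kk^n)$, which has dimension $sn$. We have $\dot e(\ve_i)=u_i$ and
$\dot e(x_jp)=H_je(p)+X_j\dot e(p)$ for $p\in V'$. Hence $\dot e=0$ forces $u=0$
and $H_je(V')=0$ for all $j$. By \eqref{e:r},
$$\dim\ker{\rm d}\Phi\le sn+gn(n-t)=gn^2.$$
The space of pairs has dimension $gn^2+dn$, so both claims follow.
\end{proof}

\subsection{Eventual irreducibility}\label{ss:irr}

\begin{proof}[Proof of Theorem \ref{ta:irr}]
Let $f$ be an atom and $n\ge n_0(d,\delta)$. We first show that
\begin{equation}\label{e:key}
v\neq0,\quad f(X)v=0,\quad r(X,v)\le d
\quad\Longrightarrow\quad r(X,v)=d,\quad (X,v)\in\cG_n(f).
\end{equation}
The rows of $f$ are relations of $(X,v)$, so $f=ah$ with $h$ as in Lemma
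\ref{l:gen}. By \eqref{e:full} we have $r=d$, so $a$ and $h$ are square. Since
$h(X)v=0$, the matrix $h$ is not invertible, and therefore $a$ is. Thus
$K(X,v)\subseteq Fh=Ff$, which proves \eqref{e:key}.

Next we show that $\fl_n(f)$ is irreducible. It is nonempty by Corollary
\ref{c:good} and is defined by one equation, so all its components have dimension
at least $gn^2-1$. Hence $\cU=\fl_n(f)\setminus\cB_n$ is nonempty and dense in
$\fl_n(f)$. By Lemma \ref{l:bad} and \eqref{e:key},
\begin{equation}\label{e:incl}
\{(X,v)\colon X\in\cU,\ 0\neq v\in\ker f(X)\}\subseteq\cG_n(f),
\end{equation}
and $r=d$ on $\cG_n(f)$. By Corollary \ref{c:good}, the projection of $\cG_n(f)$
to $\mat{n}^g$ is an irreducible subset of $\fl_n(f)$. It contains $\cU$, so
$\fl_n(f)$ is irreducible.

Now \eqref{e:incl} and Lemma \ref{l:diff} give
$$\dim\cU+\min_{X\in\cU}\dim\ker f(X)\le gn^2.$$
So $\dim\cU=gn^2-1$ and the minimum equals $1$. In particular
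$\det f(\gX^{(n)})$ is nonconstant, and hence equals $q^m$ for an irreducible
polynomial $q$ and some $m\ge1$. Choose $X\in\cU$ and $v\ne0$ with
$\ker f(X)=\kk v$. Then the adjugate of $f(X)$ is $vw^\ti$ for some $w\ne0$ with
$w^\ti f(X)=0$. Let $\dot f$ be the derivative of $f$ at $X$ in a direction $H$.
By Jacobi's formula, the derivative of $\det f$ in this direction is
$$\tr\big(\adj f(X)\,\dot f\big)=w^\ti\dot fv=w^\ti\big(\dot fv+f(X)u\big)
=w^\ti\,{\rm d}\Phi(H,u)$$
for every $u\in\kk^{dn}$. By Lemma \ref{l:diff} this is nonzero for some $(H,u)$.
Since $q(X)=0$, it follows that $m=1$.

Conversely, suppose $f$ is not an atom. If $f$ is invertible, then
$\det f(\gX^{(n)})$ is constant. Otherwise $f=ab$ with $a,b$ non-invertible. By
Corollary \ref{c:good}, applied with $\delta\ge\deg a,\deg b$, both
$\det a(\gX^{(n)})$ and $\det b(\gX^{(n)})$ have zeros for all large $n$. Their
product is then zero or reducible.
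\end{proof}

\subsection{Irreducible pencils}\label{ss:pencil}

\begin{proof}[Proof of Theorem \ref{ta:pencil}]
The preceding proof of irreducibility used only that $f$ is not invertible and
satisfies \eqref{e:key}. We check both properties for $L$, with $\delta=1$ and
$N=(g+1)d$.

If $L$ were invertible, the series $\sum_k(\sum_jA_jx_j)^k$ would terminate, so
all long products of the $A_j$ would vanish. The invariant subspace
$\bigcap_j\ker A_j$ would then be nonzero, forcing $L=I$.

Let $v\ne0$, $L(X)v=0$ and $r\le d$. Then $K$ contains
$\kk^{1\times d}L\oplus\ulx K'$, where the sum is direct because $cL$ has
constant term $c$. Hence $r=d$ and $K=\kk^{1\times d}L\oplus\ulx K'$. For
$c\in K'\subseteq\kk^{1\times d}$, comparing constant terms shows that its
decomposition in this direct sum is
$$c=cL+\sum_jx_j\,cA_j.$$
So $K'A_j\subseteq K'$ for all $j$. Moreover $K'\ne\kk^{1\times d}$ since
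$v\neq0$. Irreducibility gives $K'=0$. Thus $K\subseteq FL$, and \eqref{e:key}
holds.
\end{proof}

\section{Inclusion of free loci}\label{s:null}

In this section we prove Theorem \ref{ta:null}. We begin with atoms, for which a
single matrix size suffices.

\begin{prop}\label{p:sa}
Let $f_1,f_2$ be atoms of sizes $d_1,d_2$ and of degree at most $\delta$. If
$\fl_n(f_1)\subseteq\fl_n(f_2)$ for some $n\ge n_0(d_1+d_2,\delta)$, then $f_1$
and $f_2$ are stably associated.
\end{prop}

\begin{proof}
We use the preceding notation with $d=d_1+d_2$ and $f=f_1\oplus f_2$. Let $\cW$
be the variety of pairs $(X,v)$ such that
$$X\in\fl_n(f_1)\setminus\cB_n,\qquad
v=\begin{pmatrix}v'\\v''\end{pmatrix},\qquad
0\ne v'\in\ker f_1(X),\qquad 0\ne v''\in\ker f_2(X).$$
Here $X$ ranges over a set of dimension $gn^2-1$ by Theorem \ref{ta:irr}, and
both kernels are nonzero. So $\dim\cW\ge gn^2+1$.

For $(X,v)\in\cW$ take $h$ from Lemma \ref{l:gen}, and list first those of its
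rows that are supported in the first $d_1$ coordinates. The lemma gives a
factorization $f=ah$ of the form
$$\begin{pmatrix}f_1&0\\0&f_2\end{pmatrix}
=\begin{pmatrix}a_1&0\\b&a_2\end{pmatrix}
\begin{pmatrix}h_1&0\\c&h_2\end{pmatrix}.$$
Thus $f_i=a_ih_i$, and $h_i$ has at least $d_i$ rows by \eqref{e:full}. Since
$r\le d$, we conclude that $r=d$ and that all $a_i,h_i$ are square.

Consequently $\cW\subseteq\cG_n(f)$ would contradict Lemma \ref{l:diff}. Fix
$(X,v)\in\cW\setminus\cG_n(f)$. For this pair $K\subseteq Fh$ and
$K\not\subseteq Ff$, so $a$ is not invertible. Since $h_1(X)v'=0$, the matrix
$h_1$ is not invertible, so $a_1$ is invertible because $f_1$ is an atom. Then
$a_2$ is not invertible, so $h_2$ is invertible because $f_2$ is an atom.
Therefore
$$h=\begin{pmatrix}a_1^{-1}&0\\0&I\end{pmatrix}
\begin{pmatrix}f_1&0\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\c&h_2\end{pmatrix}$$
equals $f_1\oplus I_{d_2}$ up to invertible factors.

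Repeat the argument for the same pair, with the two groups of coordinates in the
opposite order. This gives a matrix $\tilde h$ that equals $f_2\oplus I_{d_1}$ up
to invertible factors. Both $Fh$ and $F\tilde h$ are the submodule generated by
$K$, so $h=P\tilde h$ and $\tilde h=\tilde Ph$ for some
$P,\tilde P\in\opm_d(\px)$. For large $m$ we have $\det h(\gX^{(m)})\ne0$ by
Theorem \ref{ta:irr}, and so $\det P(\gX^{(m)})\det\tilde P(\gX^{(m)})=1$. Thus
$\fl_m(P)=\emptyset$ for large $m$, and $P$ is invertible by Corollary
\ref{c:good}. Hence $f_1$ and $f_2$ are stably associated.
\end{proof}

To pass from atoms to general matrices we need factorizations into atoms to
exist. For $d=1$ this is clear by degree, and in general it is due to Cohn
\cite[Proposition 3.2.9]{Coh}. Here is a direct argument.

\begin{lem}\label{l:fact}
If $f\in\opm_d(\px)$ is not invertible and $f(Y)$ is invertible for some matrix
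tuple $Y$, then $f$ is a product of atoms.
\end{lem}

\begin{proof}
It suffices to bound the length $m$ of a factorization $f=a_1\cdots a_m$ into
non-invertible elements of $\opm_d(\px)$, since a longest one consists of atoms.
By Corollary \ref{c:good} there are tuples $X^i\in\fl_\ell(a_i)$ of a common size
$\ell$. Let $n>\ell$ be a multiple of the size of $Y$, so that
$q_i=\det a_i(\gX^{(n)})\ne0$.

We claim that $2\deg q_i>n-\ell$. Otherwise the variables in a monomial of top
degree in $q_i$ involve at most $n-\ell$ of the indices $1,\dots,n$. After
conjugating by a permutation, they all lie in the upper left
$(n-\ell)\times(n-\ell)$ blocks. This monomial then keeps its coefficient in
$q_i(\gX^{(n-\ell)}\oplus X^i)$, although that polynomial is zero. The claim
follows, and so
$$\tfrac12m(n-\ell)\le\deg\det f(\gX^{(n)})\le dn\deg f.$$
Letting $n\to\infty$ gives $m\le2d\deg f$.
\end{proof}

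\begin{proof}[Proof of Theorem \ref{ta:null}]
(1) This follows from Proposition \ref{p:sa}.

(2) Invertible matrices have empty free loci, the free locus of a product is the
union of the free loci of its factors, and stably associated matrices have the
same free locus. By Lemma \ref{l:fact}, the condition on atomic factors therefore
implies $\fl(f_1)\subseteq\fl(f_2)$.

Conversely, assume $\fl(f_1)\subseteq\fl(f_2)$ and let $a$ be an atomic factor of
$f_1$. Then $\emptyset\ne\fl(a)\subseteq\fl(f_2)$, so $f_2$ is not invertible,
and $f_2=b_1\cdots b_m$ for atoms $b_i$ by Lemma \ref{l:fact}. Fix $n$ above the
thresholds of Proposition \ref{p:sa} for $a$ and each $b_i$. The set $\fl_n(a)$
is irreducible by Theorem \ref{ta:irr} and lies in $\bigcup_i\fl_n(b_i)$. Hence
it lies in one $\fl_n(b_i)$, and $a$ is stably associated to $b_i$ by Proposition
\ref{p:sa}.
\end{proof}

\end{document}
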